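\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the obstruction to a
       {\boldmath $q$}-deformed convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_0$ and $X_1$ be independent $q$-Gaussian random variables.
Van Leeuwen and Maassen showed for $q\in(0,1)$ that the distribution of
$\gamma(X_0)+X_1$ is not determined by the distributions of its two terms.
We give a short proof, in which $\gamma$ merely changes the sign of $X_0$
outside an interval. It requires neither the $q$-Gaussian density nor a
factorization of the Fock space, and it works for $0<|q|<1$.
\end{abstract}

\section{Introduction and Notation}

The $q$-Gaussian random variables go back to Frisch and Bourret~\cite{fb70},
and were realized in 1991 by Bo\.zejko and Speicher~\cite{bs91} as operators
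$X(f)=a(f)+a(f)^*$ on a deformed Fock space, where
\[
a(f)a(g)^*-q\,a(g)^*a(f)=\langle f,g\rangle\,\mathbf{1}.
\]
Orthogonal vectors $f$ and $g$ give classically independent variables at
$q=1$ and free ones at $q=0$ (cf.~\cite{vdn92}). At these two values, a
function of $X(f)$ and a function of $X(g)$ therefore add according to a
convolution law. In 1995 van Leeuwen and Maassen~\cite{lm96} found that this
fails at every value in between. Our purpose is to simplify their proof.

We recall the construction. Fix $q\in(-1,1)$ and a Hilbert space
$\mathcal{H}$. The Fock space $\mathcal{F}_q(\mathcal{H})$ is the completion
of $\mathbb{C}\Omega\oplus\bigoplus_{n\geq1}\mathcal{H}^{\otimes n}$, with
$\Omega$ a unit vector regarded as the empty tensor, for the form
\begin{equation}\label{inner}
\langle g_1\otimes\cdots\otimes g_m,\,h_1\otimes\cdots\otimes h_n\rangle_q
=\delta_{m,n}\sum_{\pi\in S_n}q^{\mathrm{inv}(\pi)}
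 \prod_{j=1}^n\langle g_j,h_{\pi(j)}\rangle ,
\end{equation}
where $\mathrm{inv}(\pi)$ is the number of inversions of $\pi$. One sets
$a(f)^*\xi=f\otimes\xi$, $a(f)\Omega=0$ and
\[
a(f)\,h_1\otimes\cdots\otimes h_n
=\sum_{j=1}^n q^{j-1}\langle f,h_j\rangle\,
 h_1\otimes\cdots\otimes h_{j-1}\otimes h_{j+1}\otimes\cdots\otimes h_n .
\]
The form (\ref{inner}) is strictly positive, and $a(f)$ and $a(f)^*$ are
bounded and adjoint to each other (\cite{bs91}; see also
\cite[Section~1]{bks97}). Apart from the spectral theorem, these facts are
all that we take from the literature.

The distribution of a bounded self-adjoint operator $Z$ is its spectral
measure in the state $\Omega$, and its fourth moment is
$m_4(Z):=\langle\Omega,Z^4\Omega\rangle_q=\|Z^2\Omega\|_q^2$. Let
$f_0,f_1\in\mathcal{H}$ be orthonormal, put $X_0:=X(f_0)$ and $X_1:=X(f_1)$,
and let $\nu_q$ be the distribution of $X_0$. For $q\in(0,1)$ the following
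is the result of~\cite{lm96}.

\begin{theorem}\label{main}
Let $0<|q|<1$. There is a Borel function
$\gamma\colon\mathbb{R}\to\mathbb{R}$ for which $\gamma(X_0)$ has the
distribution of $X_0$, while the difference
\[
m_4(X_0+X_1)-m_4(\gamma(X_0)+X_1)
\]
is nonzero and has the sign of $q$. In particular, $X_0+X_1$ and
$\gamma(X_0)+X_1$ have different distributions.
\end{theorem}

Thus no operation on probability measures, including the $q$-convolution of
Nica~\cite{ni95}, can describe all sums of functions of $X_0$ and $X_1$.
Speicher's classification of universal products~\cite{sp97} is a related
negative result, but it concerns rules valid for all algebras and does not
supply such a $\gamma$.

The only earlier proof of theorem~\ref{main} known to us is the one
in~\cite{lm96}. There $\gamma$ is obtained from a differential equation for
the density of $\nu_q$ and is implemented by a unitary operator on
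$\mathcal{F}_q(\mathbb{C})$. This operator is then extended to
$\mathcal{F}_q(\mathbb{C}^2)$ by proving a factorization
$\mathcal{F}_q(\mathbb{C}^2)\cong\mathcal{F}_q(\mathbb{C})\otimes\ker a(f_0)$.
We dispense with all of these steps. The symmetry of $\nu_q$ already provides
a suitable $\gamma$, and $\gamma(X_0)$ has to be compared on only two vectors,
$\Omega$ and $f_1$, which can be done directly. What we keep from~\cite{lm96}
is the idea of computing the fourth moment as a squared norm and comparing
$q^k$ with $q$ in the result. The same factor $q^k$ occurs in the proof of
\cite[Theorem~2.10]{bks97} and in Donati-Martin's $q$-stochastic
calculus~\cite{dm03}.

The next section contains the whole argument.

\section{Choice of {\boldmath $\gamma$} and proof of the theorem}

Write $e_k:=f_0^{\otimes k}$, with $e_0=\Omega$ and $e_{-1}=0$, and
$[k]_q:=(1-q^k)/(1-q)$. Since $f_0\perp f_1$, the definitions give
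\begin{equation}\label{action}
X_0e_k=e_{k+1}+[k]_q\,e_{k-1},\qquad
X_0(e_k\otimes f_1)=(X_0e_k)\otimes f_1,\qquad
X_1e_k=f_1\otimes e_k .
\end{equation}

By the first formula, $X_0^n\Omega$ is $e_n$ plus a combination of
$e_{n-2},e_{n-4},\ldots$\,. So the odd moments of the compactly supported
measure $\nu_q$ vanish, and $\nu_q$ is symmetric. Also, no nonzero polynomial
in $X_0$ annihilates $\Omega$, so the support of $\nu_q$ is infinite. Take
points $0<s<t$ in the support and a number $c\in(s,t)$, and define
\[
\gamma(x):=\begin{cases}
\phantom{-}x&\text{if $|x|\leq c$,}\\
-x&\text{if $|x|>c$.}
\end{cases}
\]
This map preserves every symmetric measure, so $Y:=\gamma(X_0)$ has
distribution $\nu_q$. As $\gamma(x)/x$ is $1$ near $s$ and $-1$ near $t$, we
have
\begin{equation}\label{nonlinear}
\|Y\Omega-\lambda e_1\|_q^2=\int|\gamma(x)-\lambda x|^2\,\nu_q(dx)>0
\qquad\text{for all $\lambda\in\mathbb{C}$.}
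\end{equation}

Next we read off three inner products from (\ref{inner}):
\begin{equation}\label{products}
\|e_k\otimes f_1\|_q^2=\|f_1\otimes e_k\|_q^2=\|e_k\|_q^2,\qquad
\langle f_1\otimes e_k,\,e_k\otimes f_1\rangle_q=q^k\|e_k\|_q^2 .
\end{equation}
Indeed, $\pi$ must match $f_1$ with $f_1$, which adds no inversions in the
first two cases and $k$ inversions in the third. Let $\mathcal{E}$ be the
closed span of the orthogonal vectors $e_k$.

\begin{lemma}\label{lem}
The space $\mathcal{E}$ is invariant under $Y$. If $Y\Omega=\sum_k c_ke_k$,
then $Yf_1=\sum_k c_k\,e_k\otimes f_1$.
\end{lemma}

\begin{proof}
By (\ref{products}), $Re_k:=e_k\otimes f_1$ defines an isometry $R$ on
$\mathcal{E}$. By (\ref{action}), the closed subspaces $\mathcal{E}$ and
$R\mathcal{E}$ are invariant under the self-adjoint operator $X_0$, hence
reduce it, and $R$ is a unitary equivalence between the two restrictions.
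The same then holds for $Y=\gamma(X_0)$, so $Yf_1=YR\Omega=RY\Omega$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Put $p_k:=|c_k|^2\|e_k\|_q^2$. Like $X_0$, the variable $Y$ has mean $0$ and
variance $1$, which says that $p_0=0$ and $\sum_k p_k=1$. By
(\ref{nonlinear}), $p_k>0$ for some $k\geq2$.

From lemma~\ref{lem}, (\ref{action}) and $X_1^2\Omega=\Omega+f_1\otimes f_1$
we obtain
\[
(Y+X_1)^2\Omega=(Y^2\Omega+\Omega)
+\sum_k c_k\,(e_k\otimes f_1+f_1\otimes e_k)+f_1\otimes f_1 .
\]
The three parts contain the factor $f_1$ zero times, once and twice, so they
are orthogonal by (\ref{inner}). The terms of the sum have different lengths
and are orthogonal too. Hence, by (\ref{products}),
\begin{equation}\label{moment}
m_4(Y+X_1)=\int(x^2+1)^2\,\nu_q(dx)+2\sum_k(1+q^k)\,p_k
+\|f_1\otimes f_1\|_q^2 .
\end{equation}
The same calculation applies with $X_0$ in place of $Y$. As $X_0\Omega=e_1$,
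the only change is that the middle term becomes
$2(1+q)=2\sum_k(1+q)\,p_k$. Subtracting, we find
\[
m_4(X_0+X_1)-m_4(Y+X_1)=2q\sum_{k\geq2}(1-q^{k-1})\,p_k .
\]
The last sum is positive, because $|q|<1$ and some $p_k$ with $k\geq2$ is
positive.
\end{proof}

The proof used only that $\gamma$ preserves $\nu_q$ and satisfies
(\ref{nonlinear}). Its conclusion therefore holds for every
$\nu_q$-preserving Borel map other than $x\mapsto x$ and $x\mapsto-x$ (up to
null sets), and in particular for the function chosen in~\cite{lm96}.

\end{document}
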